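\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{df}[thm]{\bf Definition}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\pf}{\noindent{\bfseries Proof. }}
\newcommand{\C}{\mathbb{C}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Yang's conjecture in order three]
{Yang's conjecture for three-particle reduced density matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the three-particle reduced density matrix of $N$ fermions has norm at most $\lfloor (N-1)/2\rfloor$ for every $N\ge 3$, and that this bound is optimal. When $N$ and the number $M$ of orbitals are odd, we show that the exact maximum is $(N-1)(M-N+2)/(2M-2)$. For $3<N<M$ it is attained only by a pairing state with one extra particle. These are the values predicted by Yang's conjecture, and they are the best constants for the exterior product with a $3$-form. The conjecture for four-particle density matrices with $N$ and $M$ even follows, together with its equality cases. The conjecture in higher orders is not settled here.
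\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
A state of $N$ fermions on $M$ orbitals is a unit vector $\ga\in\La^N(\C^M)$. Its $K$-particle reduced density matrix $\Gamma_K(\ga)$ is a positive operator on $\La^K(\C^M)$ of trace $\binom{N}{K}$. The Pauli principle says that $\|\Gamma_1(\ga)\|\le 1$. In his work on off-diagonal long-range order, Yang \cite{Y62} proved that
\[
\|\Gamma_2(\ga)\|\le \frac{N(M-N+2)}{2M}\qquad (M,N \text{ even}),
\]
with equality for the {\em pairing state}, the normalized power $\om^{N/2}$ of $\om=e_1\wedge e_2+\dots+e_{M-1}\wedge e_M$.

Yang conjectured that pairing states give the largest eigenvalue in every order $K$ (see \cite{Y63}, \cite{CLR} and \cite[Conjecture 5.6]{R}). The conjecture is most often stated for even $K$, $N$ and $M$. For the other parities the expected optimizers are pairing states with the leftover particles or holes placed in separate orbitals (cf.~\cite[Table 1]{CLR}), and we use the same name for this form of it.

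\subsection{}
The problem is one about exterior products. Let $C(p,q,r)$ be the best constant in
\[
|\al\wedge\be|^2\le C(p,q,r)\,|\al|^2|\be|^2\qquad \left(\al\in\La^p(\C^{p+q+r}),\ \be\in\La^q(\C^{p+q+r})\right).
\]
Then the maximum of $\|\Gamma_K(\ga)\|$ is $C(K,N-K,M-N)$, and the conjecture reads
\begin{equation}\label{eq:conj}
C(p,q,r)=Y\left(\lfloor \tfrac p2\rfloor,\lfloor \tfrac q2\rfloor,\lfloor \tfrac r2\rfloor\right),\qquad
Y(a,b,c)=\frac{(a+b)!\,(b+c)!\,(c+a)!}{a!\,b!\,c!\,(a+b+c)!}.
\end{equation}
The same constants were studied by Iwaniec, Kauhanen, Kravetz and Scott \cite{IKKS} under the name of the Hadamard--Schwarz inequality.

Bell \cite{B} and Yang \cite{Y63} showed that $\|\Gamma_K(\ga)\|\le C_KN^{\lfloor K/2\rfloor}$, with constants which are not sharp. The recent preprint \cite{dF} obtains the conjecture to leading order in $N$, and Reuvers \cite{R} tested the even case numerically for up to ten particles. Partial results which assume a pairing structure are in \cite{L}. The proofs for $K=2$ \cite{Y62,Co,CLR} rest on the normal form of a $2$-form. There is no such normal form in degree three or more, and this is the obstacle pointed out in \cite{CLR,R}.

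\subsection{}
In this paper we treat $K=3$, with no largeness assumption on $N$ or $M-N$. Our first result (Theorem \ref{thm:free}) is the optimal bound that does not depend on the number of orbitals:
\begin{equation}\label{eq:intro free}
\|\Gamma_3(\ga)\|\le \left\lfloor \frac{N-1}{2}\right\rfloor\qquad\text{for all $M\ge N\ge 3$}.
\end{equation}
The second and main one (Theorem \ref{thm:three}) is the exact value in finite dimension:
\begin{equation}\label{eq:intro three}
\max_\ga\|\Gamma_3(\ga)\|=\frac{(N-1)(M-N+2)}{2(M-1)}\qquad (M,N\text{ odd}).
\end{equation}
For $3<N<M$ the maximizers are exactly the states proportional to $e\wedge\om^{(N-1)/2}$, where $e$ is a unit vector and $\om$ is a pairing form on $e^\perp$.

The conjecture in an even order follows from the one in the preceding odd order (Proposition \ref{prop:even step}). So \eqref{eq:intro three} also gives (Theorem \ref{thm:four})
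\[
\max_\ga\|\Gamma_4(\ga)\|=\frac{N(N-2)(M-N+2)(M-N+4)}{8M(M-2)}\qquad (M,N\text{ even}),
\]
where pairing states are the only maximizers for $4<N<M$.

\subsection{}
We describe the method. Multiplication $L$ by a $3$-form $\al$ satisfies $L^2=0$, so it is a supercharge with Hamiltonian $H=L^*L+LL^*$. The three-body terms cancel in $H$. This cancellation for operators of odd degree goes back to Bell \cite{B}, and it is also the basis of the Hilbert--Schmidt estimates of Christiansen \cite{Ch} and Visconti \cite{V}.

We apply it at an extremal pair $(\al,\be)$. There $\be$ and $\al\wedge\be$ are eigenvectors of $H$ with the same eigenvalue. This gives two exact sum rules for the contractions of $\be$ and $\al\wedge\be$ with the $2$-forms $\iota_i\al$. A second use of $L^2=0$ compares these two contractions one orbital at a time, in terms of $C(3,q-2,r+2)$. Together they give $C(3,q,r)\le 1+C(3,q-2,r+2)$, and hence \eqref{eq:intro free}. In finite dimension they reduce \eqref{eq:intro three} to an inequality on a triangle. It is an equality at just two points, which are the occupation numbers of the paired orbitals and of the unpaired one. In this way the pairing structure comes out of the proof, and no normal form for $3$-forms is needed.

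\subsection{}
We do not prove \eqref{eq:conj} in general. The method does not reach $K\ge5$. For $K=3$ in finite dimension, it gives the exact value when $M$ and $N$ are odd, but only two-sided bounds for the other parities.

Section \ref{sec:prelim} collects general facts on $C(p,q,r)$ and on extremal forms. Section \ref{sec:three forms} contains the sum rules, the comparison at a single orbital and the proof of \eqref{eq:intro free}. The results in finite dimension are proved in Section \ref{sec:finite}, and the remaining cases are discussed in Section \ref{sec:remarks}. The inequality on the triangle is checked in Appendix \ref{app}.

\section{Exterior products and reduced density matrices}\label{sec:prelim}

\subsection{The constants $C(p,q,r)$}
We use the following notation:
\begin{itemize}
\item[$\bullet$] $V$: a complex inner product space of dimension $M$, with an orthonormal basis $e_1,\dots,e_M$,
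\item[$\bullet$] $\La^p=\La^p(V)$, with the inner product $\ip{\cdot}{\cdot}$, linear in the second variable, for which the monomials $e_I$ $(I\subset\{1,\dots,M\})$ are orthonormal,
\item[$\bullet$] $L_\al$: left exterior multiplication by $\al$, with adjoint $L_\al^*$,
\item[$\bullet$] $\varepsilon_i=L_{e_i}$, $\iota_i=L_{e_i}^*$ and $\iota_I=L_{e_I}^*$,
\item[$\bullet$] $n_v=L_vL_v^*$ for a unit vector $v\in V$, and $n_i=n_{e_i}$.
\end{itemize}
Thus $\iota_i$ is an odd derivation, while $n_v$ is an even derivation and an orthogonal projection.

For a unit vector $\ga\in\La^N$, the operator $\Gamma_K(\ga)$ on $\La^K$ is defined by $\ip{\al}{\Gamma_K(\ga)\al}=|L_\al^*\ga|^2$. For $p+q+r=M$, put
\[
C(p,q,r)=\max\{\,|\al\wedge\be|^2\ :\ \al\in\La^p,\ \be\in\La^q,\ |\al|=|\be|=1\,\}.
\]
Since $|L_\al^*\ga|$ is the maximum of $|\ip{\ga}{\al\wedge\be}|$ over unit vectors $\be$, we have
\begin{equation}\label{eq:dictionary}
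\max_\ga\|\Gamma_K(\ga)\|=C(K,N-K,M-N).
\end{equation}

\begin{lem}\label{lem:basic}
The function $C(p,q,r)$ is symmetric and is nondecreasing in each variable. Moreover $C(0,q,r)=C(1,q,r)=1$.
\end{lem}
\pf The norm $|\al\wedge\be|$ is the maximum of $|\al\wedge\be\wedge\delta|$ over unit vectors $\delta\in\La^r$, which gives the symmetry. Enlarging $V$ shows monotonicity in $r$, and hence in each variable. The last assertion follows from $L_v^*L_v+L_vL_v^*=1$ for a unit vector $v$.
\qed

\subsection{Pairing forms}
Let $W$ be an inner product space of dimension $2n$. A {\em pairing form} on $W$ is a form $\om=\sum_{i=1}^n e_{2i-1}\wedge e_{2i}$ for some orthonormal basis of $W$. Put $\om_a=\om^a/a!$. Then
\[
|\om_a|^2=\binom na,\qquad \om_a\wedge\om_b=\binom{a+b}{a}\om_{a+b}.
\]
For $n=a+b+c$ this gives $|\om_a\wedge\om_b|^2=Y(a,b,c)|\om_a|^2|\om_b|^2$. By Lemma \ref{lem:basic}, we obtain
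\begin{equation}\label{eq:lower}
C(p,q,r)\ge Y\left(\lfloor \tfrac p2\rfloor,\lfloor \tfrac q2\rfloor,\lfloor \tfrac r2\rfloor\right).
\end{equation}
The next lemma is needed only for the equality cases.

\begin{lem}\label{lem:lefschetz}
Let $a,l\ge1$ with $a+l\le n$. The maximum of $|\om^l\wedge\phi|$ over unit vectors $\phi\in\La^{2a}(W)$ is attained only on $\C\om^a$. The maximum over unit vectors of $\La^{2a-1}(W)$ is strictly smaller.
\end{lem}
\pf Let $P^j$ be the kernel of $L_\om^*$ in degree $j$. We have the orthogonal Lefschetz decomposition $\La^d(W)=\bigoplus_k\om^k\wedge P^{d-2k}$, and $L_\om^*L_\om$ acts on $\om^k\wedge P^j$ by $(k+1)(n-j-k)$ (see \cite[Section 1.2]{H}). Hence $(L_\om^*)^lL_\om^l$ acts on a nonzero summand $\om^k\wedge P^{d-2k}$ by
\[
\prod_{i=1}^l(k+i)(n-d+k+1-i).
\]
This product is either zero or has only positive factors. For $(d,k)=(2a,a)$, its $i$-th factor is $(a+i)(n-a+1-i)>0$. For every other pair with $d\in\{2a-1,2a\}$, we have $k<a$ and $k-d\le -a$, so the product is strictly smaller.
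\qed

\subsection{Extremal triples}

\begin{df}{\rm
An {\em extremal triple of type $(p,q,r)$} consists of unit vectors $\al\in\La^p$, $\be\in\La^q$ and $\ga\in\La^{p+q}$ such that $\al\wedge\be=\la\ga$, where $\la=C(p,q,r)^{1/2}$.}
\end{df}

Extremal triples exist by compactness, and they satisfy the following stationarity equations (cf.~the fixed point equation in \cite{R}).

\begin{lem}\label{lem:EL}
Let $(\al,\be,\ga)$ be an extremal triple. Then
\begin{itemize}
\item[(1)] $\ip{\ga}{\al'\wedge\be}=\la\ip{\al}{\al'}$ for all $\al'\in\La^p$,
\item[(2)] $L_\al^*\ga=\la\be$,
\item[(3)] $\ip{\ga}{n_v\ga}=\ip{\al}{n_v\al}+\ip{\be}{n_v\be}$ for every unit vector $v\in V$.
\end{itemize}
\end{lem}
\pf The functional $\al'\mapsto\ip{\ga}{\al'\wedge\be}$ has norm at most $\la$ and takes the value $\la$ at $\al$. This proves (1), and (2) is the same statement for $\be$. For (3), pair $\la n_v\ga=n_v\al\wedge\be+\al\wedge n_v\be$ with $\ga$ and use (1) and (2).
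\qed

\begin{prop}\label{prop:even step}
For $p\ge1$, we have
\[
C(p,q,r)\le\frac{(p+q)(p+r)}{p\,(p+q+r)}\,C(p-1,q,r).
\]
In particular, if \eqref{eq:conj} holds for $(2a-1,2b,2c)$, then it holds for $(2a,2b,2c)$.
\end{prop}
\pf Let $(\al,\be,\ga)$ be extremal. The functions $\ip{\al}{n_v\al}$ and $\ip{\be}{n_v\be}$ are Hermitian forms in $v$, of traces $p$ and $q$. By the Toeplitz--Hausdorff theorem \cite[Section 1.3]{HJ}, the joint range of two Hermitian forms on the unit sphere is convex. So there is a unit vector $v$ at which they take the values $p/M$ and $q/M$. Write
\[
\al=\al_0+v\wedge\al_1,\qquad \be=\be_0+v\wedge\be_1,\qquad \ga=\ga_0+v\wedge\ga_1,
\]
with all components in $\La(v^\perp)$. By Lemma \ref{lem:EL}(3),
\begin{equation}\label{eq:norms}
|\al_1|^2=\frac pM,\qquad |\be_0|^2=\frac{p+r}{M},\qquad |\ga_1|^2=\frac{p+q}{M}.
\end{equation}
Lemma \ref{lem:EL}(1) with $\al'=v\wedge\al_1$ gives
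\begin{equation}\label{eq:peel}
\la|\al_1|^2=\ip{\ga_1}{\al_1\wedge\be_0}\le C(p-1,q,r)^{1/2}\,|\ga_1||\al_1||\be_0|,
\end{equation}
which is the first assertion. For $(p,q,r)=(2a,2b,2c)$, the factor in front is
\[
\frac{(a+b)(a+c)}{a(a+b+c)}=\frac{Y(a,b,c)}{Y(a-1,b,c)},
\]
and the second assertion follows from \eqref{eq:lower}.
\qed

\section{Multiplication by a $3$-form}\label{sec:three forms}

\subsection{Sum rules}
We first recall the normal ordering formula, which is a form of Sasaki's formula \cite{S}.

\begin{lem}\label{lem:wick}
For $\phi,\psi\in\La^p$, we have
\[
L_\phi^*L_\psi=\sum_{S}(-1)^{p-|S|}L_{\iota_S\psi}L_{\iota_S\phi}^*,
\]
where $S$ runs over the subsets of $\{1,\dots,M\}$ with $|S|\le p$.
\end{lem}
\pf Both sides are sesquilinear. So we may take $\phi=e_D\wedge e_I$ and $\psi=e_D\wedge e_J$, with $D,I,J$ pairwise disjoint and $|I|=|J|=k$. The left side is $(-1)^kL_{e_J}L_{e_I}^*\prod_{i\in D}(1-n_i)$. On the right side only the subsets $S\subset D$ contribute, and the term of $S$ is $(-1)^{k+|D\setminus S|}L_{e_J}L_{e_I}^*\prod_{i\in D\setminus S}n_i$.
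\qed\smallskip

In the rest of this section, we fix an extremal triple $(\al,\be,\ga)$ of type $(3,q,r)$ with $q\ge2$. We choose the orthonormal basis of $V$ so that the Gram matrix of the $2$-forms $\iota_i\al$ is diagonal, and put
\begin{itemize}
\item[$\bullet$] $L=L_\al$ and $L_i=L_{\iota_i\al}$,
\item[$\bullet$] $x_i=\ip{\al}{n_i\al}$, \ $y_i=\ip{\be}{n_i\be}$, \ $z_i=1-\ip{\ga}{n_i\ga}$,
\item[$\bullet$] $s_i=|L_i^*\ga|^2$, \ $t_i=|L_i^*\be|^2$,
\item[$\bullet$] $X=\sum_ix_iy_i$, \ $Z=\sum_ix_iz_i$.
\end{itemize}
The numbers $x_i,y_i,z_i$ are nonnegative, and by Lemma \ref{lem:EL}(3),
\begin{equation}\label{eq:marginals}
x_i+y_i+z_i=1,\qquad \sum_ix_i=3,\qquad\sum_iy_i=q,\qquad\sum_iz_i=r.
\end{equation}
Since $\al$ has odd degree, we have $L^2=0$. Together with Lemma \ref{lem:EL}(2), this gives
\begin{equation}\label{eq:susy}
L\be=\la\ga,\qquad L^*\ga=\la\be,\qquad L\ga=0,\qquad L^*\be=0.
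\end{equation}

\begin{lem}\label{lem:sum rules}
We have
\[
\sum_it_i=\la^2-1+X,\qquad \sum_is_i=\la^2+2-Z.
\]
In particular, $\sum_is_i=\sum_it_i+\sum_ix_i^2$.
\end{lem}
\pf Apply Lemma \ref{lem:wick} with $\phi=\psi=\al$. For $|S|=2$, the coefficient of $e_k$ in $\iota_S\al$ equals the coefficient of $e_S$ in $\iota_k\al$. Hence
\[
\sum_{|S|=2}L_{\iota_S\al}L^*_{\iota_S\al}=\sum_{k,l}\ip{\iota_l\al}{\iota_k\al}\,\varepsilon_k\iota_l=\sum_ix_in_i,
\]
and therefore
\[
L^*L+LL^*=1-\sum_ix_in_i+\sum_iL_iL_i^*.
\]
By \eqref{eq:susy}, the left side has expectation $\la^2$ in both $\be$ and $\ga$. This gives
\[
\la^2=1-X+\sum_it_i=1-(3-Z)+\sum_is_i.
\]
The last assertion follows from $3-X-Z=\sum_ix_i^2$.
\qed

\subsection{Comparison at a single orbital}
For a real number $k$, put
\[
\ell_k(x,z)=(1-k^2)x-(1-k)^2z.
\]

\begin{prop}\label{prop:local}
Let $C'=C(3,q-2,r+2)$. For every $i$ and every real $k$, we have
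\[
s_i\ge\la^2\left(\ell_k(x_i,z_i)+\frac{k^2t_i}{C'}\right).
\]
\end{prop}
\pf Let $\psi=\varepsilon_i\be\in\La^{q+1}$. Then $L\psi=-\la\varepsilon_i\ga$, so that
\[
|\psi|^2=x_i+z_i,\qquad |L\psi|^2=\la^2z_i.
\]
As $\iota_i$ is an odd derivation, we have $L_i=\iota_iL+L\iota_i$, and so $L_i^*=L^*\varepsilon_i+\varepsilon_iL^*$. By \eqref{eq:susy},
\begin{equation}\label{eq:contractions}
L_i^*\be=L^*\psi,\qquad L_i^*\ga=\la\psi-\la^{-1}L^*L\psi.
\end{equation}
Decompose $\psi=\psi_0+\psi_1$ with $\psi_0\in\ker L$ and $\psi_1\in(\ker L)^\perp=\operatorname{im}L^*$.

Since $(L^*)^2=0$, we have $L^*\psi=L^*\psi_0$. The map $L^*:\La^{q+1}\to\La^{q-2}$ is the adjoint of multiplication by $\al$ on $\La^{q-2}$, so its squared norm is at most $C'$. Hence
\begin{equation}\label{eq:t bound}
t_i\le C'|\psi_0|^2.
\end{equation}

Next put $\chi=\la\psi_1-\la^{-1}L^*L\psi$, which lies in $\operatorname{im}L^*$. By \eqref{eq:contractions}, $L_i^*\ga=\la\psi_0+\chi$ is an orthogonal sum, and $\ip{\psi_1}{\chi}=\la(|\psi_1|^2-z_i)$. Expanding $|\chi-(1-k)\la\psi_1|^2\ge0$, we get
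\[
|\chi|^2\ge\la^2\left((1-k^2)|\psi_1|^2-2(1-k)z_i\right).
\]
Substituting $|\psi_1|^2=x_i+z_i-|\psi_0|^2$ yields
\[
s_i=\la^2|\psi_0|^2+|\chi|^2\ge\la^2\left(\ell_k(x_i,z_i)+k^2|\psi_0|^2\right).
\]
The assertion now follows from \eqref{eq:t bound}.
\qed

\subsection{The dimension-free bound}

\begin{thm}\label{thm:free}
For all $q,r\ge 0$, we have
\[
C(3,q,r)\le\lfloor q/2\rfloor+1,
\]
and the right side is the limit of the left side as $r\to\infty$. Equivalently, $\|\Gamma_3(\ga)\|\le\lfloor (N-1)/2\rfloor$ for every state $\ga$ of $N\ge3$ fermions, and no smaller bound holds for all $M$.
\end{thm}
\pf The cases $q=0,1$ are in Lemma \ref{lem:basic}. Let $q\ge2$. We apply Proposition \ref{prop:local} twice. The choice $k=1$ gives $\la^2t_i\le C's_i$. The choice $k=1-x_i$ gives $\la^2x_i^2\le s_i$, because
\[
\ell_{1-x_i}(x_i,z_i)=x_i^2(2-x_i-z_i)\ge x_i^2.
\]
Adding these inequalities over $i$, we obtain
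\[
\la^2\Big(\sum_it_i+\sum_ix_i^2\Big)\le(1+C')\sum_is_i.
\]
By Lemma \ref{lem:sum rules}, the bracket on the left equals $\sum_is_i$, and it is positive. Thus
\[
C(3,q,r)\le1+C(3,q-2,r+2),
\]
and the bound follows by induction on $q$. It is optimal by \eqref{eq:lower}, since
\[
Y(1,b,c)=\frac{(b+1)(c+1)}{b+c+1}
\]
tends to $b+1$ as $c\to\infty$. The last statement follows from \eqref{eq:dictionary}.
\qed

\begin{rem}{\rm
The bound extends to mixed states by convexity, and to an infinite-dimensional one-particle space by approximation. Since the forms $\om_a$ are real, it is also optimal for real exterior forms.}
\end{rem}

\section{Sharp bounds in finite dimension}\label{sec:finite}

\subsection{An inequality on a triangle}\label{subsec:triangle}
Let $b,c\ge1$ be integers. We put
\begin{itemize}
\item[$\bullet$] $m=b+c+1$ and $D=(c+3)m-1$,
\item[$\bullet$] $Y=Y(1,b,c)=\dfrac{(b+1)(c+1)}{m}$ and $Y'=Y(1,b-1,c+1)=\dfrac{b(c+2)}{m}$,
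\item[$\bullet$] $\ka=\dfrac{c}{c+1}$, \ $\theta=\dfrac{c(cm-1)}{(c+1)D}$ and $u=\dfrac{c+\theta b}{m}$.
\end{itemize}
Note that $\theta>0$ and $Y-1=bc/m$. The value of $\theta$ is chosen so that
\begin{equation}\label{eq:theta}
Y\ka^2=\theta Y'+u\Big(1-\frac1m\Big).
\end{equation}
Indeed, after multiplication by $m^2$ this identity becomes
\[
\frac{(b+1)c^2m}{c+1}=\theta bD+c(m-1),
\]
which follows from $(b+1)cm-(c+1)(m-1)=b(cm-1)$.

Let $\ka_0=(\theta Y'/Y)^{1/2}$. By \eqref{eq:theta}, we have $0<\ka_0<\ka<1$. On the triangle $\Delta=\{\,(x,y,z)\ :\ x,y,z\ge0,\ x+y+z=1\,\}$, define
\begin{align*}
g(x,z)&=\max_{\ka_0\le k\le1}\ell_k(x,z),\\
F(x,y,z)&=Y\big(g(x,z)-\ell_\ka(x,z)\big)+\Big(x-\frac1m\Big)(z+\theta y-u).
\end{align*}
The following lemma is proved in Appendix \ref{app}.

\begin{lem}\label{lem:triangle}
The function $F$ is nonnegative on $\Delta$. It vanishes only at $(1,0,0)$ and $\left(\frac1m,\frac bm,\frac cm\right)$.
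\end{lem}

We shall sum $F$ over the orbitals.

\begin{lem}\label{lem:sum F}
Let $(x_i,y_i,z_i)\in\Delta$ for $1\le i\le 2m+1$ satisfy \eqref{eq:marginals} with $(q,r)=(2b,2c)$, and let $X=\sum_ix_iy_i$ and $Z=\sum_ix_iz_i$. Then
\begin{itemize}
\item[(1)] $\displaystyle\sum_i\ell_\ka(x_i,z_i)=\frac{4c+3}{(c+1)^2}$,
\item[(2)] $\displaystyle\sum_iF(x_i,y_i,z_i)=Y\sum_ig(x_i,z_i)+\theta(Y-1+X)-(Y+2-Z)$.
\end{itemize}
\end{lem}
\pf The sum in (1) is $3(1-\ka^2)-2c(1-\ka)^2$, which has the stated value. For (2), we have $\sum_i(z_i+\theta y_i)=2mu$, and so
\[
\sum_i\Big(x_i-\frac1m\Big)(z_i+\theta y_i-u)=Z+\theta X-u\Big(3-\frac1m\Big).
\]
It remains to compute the constant term. By \eqref{eq:theta},
\begin{align*}
Y\frac{4c+3}{(c+1)^2}+u\Big(3-\frac1m\Big)
&=Y\frac{c+3}{c+1}+2u-\theta Y'\\
&=Y+\frac{2(b+1)}{m}+\frac{2c}{m}-\theta\frac{bc}{m}
=Y+2-\theta(Y-1).
\end{align*}
This proves (2).
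\qed

\subsection{Order three}

\begin{thm}\label{thm:three}
For all $b,c\ge0$, we have
\[
C(3,2b,2c)=\frac{(b+1)(c+1)}{b+c+1}.
\]
If $b,c\ge1$, then the extremal triples are, up to scalar factors,
\[
\al=e\wedge\om,\qquad\be=\om^b,\qquad\ga=e\wedge\om^{b+1},
\]
where $e\in V$ is a unit vector and $\om$ is a pairing form on $e^\perp$.
\end{thm}
\pf If $b=0$ or $c=0$, then both sides are $1$. We let $b,c\ge1$ and use induction on $b$, so that $C'=C(3,2b-2,2c+2)=Y'$. Let $(\al,\be,\ga)$ be any extremal triple, and keep the notation of Sections \ref{sec:three forms} and \ref{subsec:triangle}. Here $M=2m+1$, and $\la^2\ge Y$ by \eqref{eq:lower}.\smallskip

{\em Step 1}. We claim that $Z<2$. Sum Proposition \ref{prop:local} over $i$ with $k=\ka$. By Lemma \ref{lem:sum rules}, we have $\sum_it_i\ge Y-1$, and $(Y-1)/Y'=c/(c+2)$. With Lemma \ref{lem:sum F}(1), this gives
\[
\frac{1}{\la^2}\sum_is_i\ge\frac{4c+3}{(c+1)^2}+\frac{c^3}{(c+1)^2(c+2)}=\frac{c^3+4c^2+11c+6}{c^3+4c^2+5c+2}>1.
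\]
Since $\sum_is_i=\la^2+2-Z$, the claim follows.\smallskip

{\em Step 2}. For each $i$, apply Proposition \ref{prop:local} with a value $k\in[\ka_0,1]$ for which $\ell_k(x_i,z_i)=g(x_i,z_i)$. As $k^2/Y'\ge\ka_0^2/Y'=\theta/Y$, we get
\[
\frac{Y}{\la^2}s_i\ge Yg(x_i,z_i)+\theta t_i.
\]
We sum over $i$ and use Lemma \ref{lem:sum rules}:
\[
Y+\frac{Y}{\la^2}(2-Z)\ge Y\sum_ig(x_i,z_i)+\theta(\la^2-1+X).
\]
The left side is at most $Y+2-Z$, by {\em Step 1} and $\la^2\ge Y$. Hence Lemma \ref{lem:sum F}(2) gives
\[
\sum_iF(x_i,y_i,z_i)+\theta(\la^2-Y)\le0.
\]
Every term on the left is nonnegative by Lemma \ref{lem:triangle}. Therefore $\la^2=Y$, and $F(x_i,y_i,z_i)=0$ for all $i$.\smallskip

{\em Step 3}. By Lemma \ref{lem:triangle}, each $(x_i,y_i,z_i)$ is $(1,0,0)$ or $(\frac1m,\frac bm,\frac cm)$. Since $\sum_iy_i=2b>0$, the second point occurs exactly $2m$ times. Let $e$ be the remaining basis vector. Then $n_e\al=\al$ and $n_e\be=0$, so that $\al=e\wedge\eta$ with $\eta,\be\in\La(e^\perp)$.

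The Gram matrix of the $1$-forms $\iota_i\eta$ on $e^\perp$ is $1/m$ times the identity. Thus all singular values of the skew-symmetric matrix of $\eta$ are $m^{-1/2}$. By Youla's normal form under unitary congruence \cite{Yo}, $\om=\sqrt m\,\eta$ is a pairing form on $e^\perp$. Finally, $\be$ maximizes $|\om\wedge\be|$ on the unit sphere of $\La^{2b}(e^\perp)$, so $\be\in\C\om^b$ by Lemma \ref{lem:lefschetz}. Conversely, all these triples attain the value $Y$.
\qed\smallskip

With $N=2b+3$ and $M=N+2c$, Theorem \ref{thm:three} and \eqref{eq:dictionary} give \eqref{eq:intro three}.

\subsection{Order four}

\begin{thm}\label{thm:four}
For all $b,c\ge0$, we have $C(4,2b,2c)=Y(2,b,c)$. If $b,c\ge1$, then the extremal triples are $(\om^2,\om^b,\om^{b+2})$ up to scalar factors, where $\om$ is a pairing form on $V$.
\end{thm}
\pf The value follows from Theorem \ref{thm:three} and Proposition \ref{prop:even step}.

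Let $b,c\ge1$, and decompose an extremal triple as in the proof of Proposition \ref{prop:even step}. Then \eqref{eq:peel} is an equality, so that $(\al_1,\be_0,\ga_1)$ is, after normalization, an extremal triple of type $(3,2b,2c)$ on $v^\perp$. By Theorem \ref{thm:three}, there are a unit vector $e\perp v$ and a pairing form $\sigma$ on $W=\{v,e\}^\perp$ such that
\[
\al_1\in\C\,e\wedge\sigma,\qquad\be_0\in\C\,\sigma^b,\qquad\ga_1\in\C\,e\wedge\sigma^{b+1}.
\]
Expanding $\la=\ip{\ga}{\al\wedge\be}$ and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:three terms}
\la\le|\ga_0|\,|\al_0\wedge\be_0|+|\be_1|\,|L_{\al_0}^*\ga_1|+|\ga_1|\,|\al_1\wedge\be_0|.
\end{equation}
By \eqref{eq:norms}, the norms of the six components are the same as for the extremal triple built from the pairing form $\sigma+v\wedge e$. For that triple, $\al_0\in\C\sigma^2$ and \eqref{eq:three terms} is an equality.

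The functional $\ip{\ga_1}{\xi}$ is a fixed multiple of the top-degree coefficient of $\xi\wedge\sigma^c$ in $\La(v^\perp)$. Hence the first two terms on the right of \eqref{eq:three terms} are fixed positive multiples of $|\sigma^b\wedge\al_0|$ and $|\sigma^c\wedge\al_0|$. We have $\al_0\in\La^4(W)\oplus(e\wedge\La^3(W))$ and $\dim W=2(b+c+1)$. By Lemma \ref{lem:lefschetz}, both terms are maximal for given $|\al_0|$ exactly when $\al_0\in\C\sigma^2$. So \eqref{eq:three terms} forces $\al_0\in\C\sigma^2$.

Comparing the norms of $\al_0$ and $\al_1$, and changing the phase of $e$ if necessary, we find $\al\in\C\om^2$ with $\om=\sigma+v\wedge e$. Then $\be\in\C\om^b$ by Lemma \ref{lem:lefschetz}.
\qed

\begin{cor}
Let $K,N,M$ be even. Then Yang's conjecture holds whenever $\min(K,N-K,M-N)\le4$. In particular, it holds for all even $K$ if $N\le10$ or $M\le16$.
\end{cor}
\pf By symmetry we may assume that $K$ is the minimum. The case $K=0$ is trivial. The case $K=2$ is Yang's theorem, which also follows from Lemma \ref{lem:basic} and Proposition \ref{prop:even step}. The case $K=4$ is Theorem \ref{thm:four}.
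\qed

\section{Remarks}\label{sec:remarks}

\subsection{Other parities}
Lemma \ref{lem:basic} and Theorems \ref{thm:free} and \ref{thm:three} give, for all $q$ and $r$,
\[
Y\left(1,\lfloor\tfrac q2\rfloor,\lfloor\tfrac r2\rfloor\right)\le C(3,q,r)\le
\min\left\{Y\left(1,\lceil\tfrac q2\rceil,\lceil\tfrac r2\rceil\right),\ \lfloor\tfrac q2\rfloor+1,\ \lfloor\tfrac r2\rfloor+1\right\}.
\]
When $q$ or $r$ is odd, we do not prove that the lower bound is the exact value for finite $r$. The expected optimizers then have an orbital with $(x,y,z)=(0,1,0)$ or $(0,0,1)$, and $F$ is strictly positive at these points. So a further inequality is needed for these cases.

\subsection{Higher orders}
By Proposition \ref{prop:even step}, the conjecture for even $(p,q,r)$ reduces to the types $(2a-1,2b,2c)$. The relations \eqref{eq:susy} and the proof of Proposition \ref{prop:local} are valid for $\al$ of any odd degree $p$, with $C'=C(p,q+1-p,r+p-1)$ when $q\ge p-1$. What changes is Lemma \ref{lem:sum rules}. For $p=5$, the sum rules also contain $\sum_{|S|=2}|L^*_{\iota_S\al}\ga|^2$, with the sign opposite to that of the contractions with forms of even degree. An argument along our lines would need a sharp upper bound for this sum at an extremal triple, and we do not have one.

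\appendix
\section{Proof of Lemma \ref{lem:triangle}}\label{app}

We have $\ell_k(x,z)=x-z+2kz-k^2(x+z)$. If $x+z>0$, then with $w=z/(x+z)$,
\begin{equation}\label{eq:square}
\ell_w(x,z)-\ell_k(x,z)=(x+z)(w-k)^2.
\end{equation}
We cut $\Delta$ along the segment $z=\ka_0(x+z)$.\smallskip

{\em Case 1}. Suppose that $z\ge\ka_0(x+z)$. Put $\xi=x-\frac1m$ and $\eta=z-cx$. If $x+z>0$, then $g=\ell_w$, and \eqref{eq:square} gives
\[
g-\ell_\ka=\frac{\eta^2}{(c+1)^2(x+z)}\ge\frac{\eta^2}{(c+1)^2}.
\]
The outer inequality is also true for $x=z=0$. Since $z-\frac cm=\eta+c\xi$ and $y-\frac bm=-\eta-(c+1)\xi$, we have
\[
z+\theta y-u=\big(c-(c+1)\theta\big)\xi+(1-\theta)\eta,
\]
where
\[
c-(c+1)\theta=\frac{3cm}{D},\qquad 1-\theta=\frac{(4c+3)m-1}{(c+1)D}.
\]
Therefore
\begin{equation}\label{eq:quadratic}
F\ge\frac{3cm}{D}\,\xi^2+\frac{(4c+3)m-1}{(c+1)D}\,\xi\eta+\frac{b+1}{(c+1)m}\,\eta^2.
\end{equation}
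This quadratic form is positive definite provided that
\begin{equation}\label{eq:disc}
12(b+1)c(c+1)D>\big((4c+3)m-1\big)^2.
\end{equation}
Now $(c+3)m\ge12$ gives $12D\ge11(c+3)m$. Also $b+1\ge 2m/(c+2)$, because $(b+1)(c+2)-2m=c(b-1)\ge0$. So the left side of \eqref{eq:disc} is at least $22c(c+1)(c+3)m^2/(c+2)$. This exceeds $(4c+3)^2m^2$, since
\[
22c(c+1)(c+3)-(4c+3)^2(c+2)=6c^3+32c^2+9c-18>0.
\]
Thus \eqref{eq:disc} holds, and $F>0$ unless $\xi=\eta=0$. The exceptional point is $(\frac1m,\frac bm,\frac cm)$. There $w=\ka>\ka_0$ and $F=0$. In particular, $F>0$ on the whole segment $z=\ka_0(x+z)$.\smallskip

{\em Case 2}. Suppose that $z\le\ka_0(x+z)$. In the coordinates $(x,z)$, this is the triangle with vertices $(0,0)$, $(1,0)$ and $(1-\ka_0,\ka_0)$. Here $g=\ell_{\ka_0}$ is linear. By \eqref{eq:theta}, the value of $F$ at the vertex $(1,0)$ is
\[
Y(\ka^2-\ka_0^2)-u\Big(1-\frac1m\Big)=0.
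\]
By {\em Case 1}, $F$ is positive on the opposite edge, including its endpoints.

On the edge $z=0$ we have $y=1-x$, and $F$ is a quadratic polynomial in $x$ with leading coefficient $-\theta<0$. On the edge $y=0$ we have $z=1-x$, and the leading coefficient is $-1$. By concavity, $F>0$ on both edges except at $(1,0)$. Finally, $F$ is an affine function of $z$ for fixed $x$. Hence $F>0$ on the whole triangle except at $(1,0)$, which is the point $(1,0,0)$ of $\Delta$. This completes the proof.
\qed

\end{document}
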